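\documentclass[prd,nofootinbib,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{An estimate of $\theta_{14}$ independent of the reactor fluxes
and of the number and masses of the sterile states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Palazzo [Phys.\ Rev.\ D {\bf 85}, 077301 (2012)] obtained the bound
$\sin^2\theta_{14}<0.04$ without using the reactor flux normalization, and later
work lowered it to $0.0168$. Both limits assume a sterile state much heavier than
the solar doublet. In this report we lift that assumption. We consider any number
of sterile states mixed with $\nu_e$, with total mixing $x=\sum_k|U_{ek}|^2$. If
they lie above $\nu_2$ and propagation is adiabatic, we prove that no solar rate
below 1.7~MeV can exceed its value for one heavy state with the same $x$. Together
with the depth of the JUNO oscillation minimum, this gives $x<0.06$ for all such
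spectra at once. Allowing states between $\nu_1$ and $\nu_2$ gives $x<0.12$. For
heavy states, the recent $pp$ measurements in liquid xenon lower the limit from
$0.0168$ to $0.013$. All limits are at the 90\% C.L.
\end{abstract}

\maketitle

In Ref.~\cite{Palazzo12}, Palazzo combined the solar data, the KamLAND spectral
shape and the first evidence for $\theta_{13}>0$ to obtain
$\sin^2\theta_{14}<0.04$ at the 90\% C.L., with no input on the reactor flux
normalization. The underlying $3+s$ formalism~\cite{Palazzo11,GiuntiLi,Kopp}
takes the new splittings to be much larger than the solar one. In that regime the
best quoted limit is that of Goldhagen {\it et al.}~\cite{Goldhagen}, who find
$0.0168$ for the high-metallicity solar model. The dependence on the solar model
is studied in~\cite{GMP}. Lighter states can undergo matter resonances in the
Sun. They have been treated by numerical scans with a single new
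state~\cite{Cirelli,HS,Chen}.

Two kinds of data have appeared in 2026. JUNO has measured
$\sin^2\theta_{12}=0.3036\pm0.0064$ and
$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\,{\rm eV}^2$, using spectra
measured near reactors as its reference~\cite{JUNO}. XENONnT~\cite{XENON} and
PandaX-4T~\cite{PandaX} have measured the $pp$ neutrino flux by electron
scattering. The JUNO spectrum has been used to constrain one light sterile
state~\cite{GMPT,HMNP}, but it loses its sensitivity when that state approaches
$\nu_1$ or $\nu_2$.

A scan cannot cover an arbitrary number of new masses, and we know of no bound
that holds uniformly over such spectra. We obtain one by replacing the
oscillation probabilities with upper bounds that do not depend on the new masses.
We then return to heavy states and update the limit of~\cite{Goldhagen}. Every
number below follows by hand from the formulas and the published inputs.

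We write $w_i=|U_{ei}|^2$ for $i\le3$, $x_k=|U_{ek}|^2$ for $k\ge4$, and
\begin{equation}
x=\sum_{k\ge4}x_k,\qquad \Omega=w_1+w_2,\qquad \Delta=\Delta m^2_{21}.
\end{equation}
Thus $\sin^2\theta_{12}=w_2/\Omega$, and $x=\sin^2\theta_{14}$ in the $3+1$
scheme. We make four assumptions.

(I) The new states have $U_{\mu k}=U_{\tau k}=0$, as
in~\cite{Palazzo12,Goldhagen,GMPT}.

(II) They are heavier than $\nu_1$, and are split from $\nu_1$ and $\nu_2$ by at
least $10^{-6}\,{\rm eV}^2$. None is close enough to $\nu_3$ to be confused with
it at Daya Bay, so that $w_3=0.022$~\cite{DB}. As usual, $\nu_3$ decouples from
the evolution in the Sun.

(III) Propagation in the Sun is adiabatic, and the mass eigenstates arrive
incoherently.%
\footnote{For a state at a distance $\delta$ above $m_1^2$ or $m_2^2$, the
Landau--Zener exponent at the level crossing is at least about
$\pi x_k\delta\,r_0/E$, where $r_0\simeq0.1R_\odot$ is the density scale height.
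For $\delta\ge10^{-6}\,{\rm eV}^2$ and $E\le1.7$~MeV this exceeds $600\,x_k$, so
the crossing is adiabatic for $x_k\gtrsim0.005$. For a large number of more
weakly mixed states close to the doublet, (III) is a real restriction. We neglect
Earth matter effects; Borexino finds no day--night asymmetry of the $^7$Be rate
at the percent level~\cite{BXDN}.}

(IV) The doublet keeps its usual identity:
$0.2\le\sin^2\theta_{12}\le0.4$ and $x_k\le w_2$, as in~\cite{HMNP}, and
$\Delta=(6$--$8)\times10^{-5}\,{\rm eV}^2$.

By (I), $\nu_\mu$ and $\nu_\tau$ lie in the span of $\nu_1,\nu_2,\nu_3$. Let
$|a\rangle$ be the unit vector of that span orthogonal to both. The part of
$|\nu_e\rangle$ in the span is $\sqrt{1-x}\,|a\rangle$. Hence
$|U_{\mu i}|^2+|U_{\tau i}|^2=1-w_i/(1-x)$ for $i\le3$. Let $r$ be the ratio of
the $\nu_{\mu,\tau}$ and $\nu_e$ detection cross sections, with $r=0$ for
gallium. Relative to no oscillations, the detection rate is $R=\sum_jp_jR_j$,
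where
\begin{equation}
R_i=w_i+r\Big(1-\frac{w_i}{1-x}\Big)\quad(i\le3),\qquad R_k=x_k .
\end{equation}
Here $p_j$ is the probability of arriving as $\nu_j$. By (III), it is the
electron content of the corresponding matter eigenstate at the production point,
and $p_3=w_3$.

Set $A=2\sqrt2G_FN_eE$ and $B=\sqrt2G_FN_nE$. In the Sun $G\equiv A-B>0$. Up to
a constant, $2E$ times the Hamiltonian is
$K=M^2+A|\nu_e\rangle\langle\nu_e|+BP_s$, where $P_s$ projects on the sterile
flavors. Assumption (I) gives
$P_s=|a\rangle\langle a|+\sum_k|\nu_k\rangle\langle\nu_k|
-|\nu_e\rangle\langle\nu_e|$, so that
\begin{align}
K&=K_0+G\,|\nu_e\rangle\langle\nu_e|,\label{eq:K}\\
K_0&=M^2+B\Big(|a\rangle\langle a|+\sum_k|\nu_k\rangle\langle\nu_k|\Big).\nonumber
\end{align}
The operator $K_0$ does not couple the new states to the standard ones. Its
eigenvalues are $\kappa_k=m_k^2+B$, with electron contents $x_k$, and two
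doublet values $\kappa_1<\kappa_2$, with electron contents $\omega_1,\omega_2$.
These satisfy
\begin{equation}
m_i^2\le\kappa_i\le m_i^2+B\quad(i=1,2),\qquad\omega_1+\omega_2=\Omega .
\label{eq:kappa}
\end{equation}
All mixing with the new states thus comes from a positive perturbation of rank
one. Two inequalities follow from this structure.

{\em First inequality.} If $A\le\Delta/2$, then for any number of new states
with any masses above $m_1$,
\begin{equation}
p_1\le p_\infty\le\bar p\equiv\frac{\Omega}{2}
\left[1+\frac{v}{\sqrt{v^2+\sin^22\theta_{12}}}\right],
\label{eq:p1}
\end{equation}
where $v=\cos2\theta_{12}-\Omega A/\Delta$ and $p_\infty$ is the value of $p_1$
when all $m_k\to\infty$. The condition on $A$ holds throughout the Sun for all
neutrinos other than $^8$B and $hep$, since these have
$A\le2.8\times10^{-5}\,{\rm eV}^2$.

To prove it, put $d=\kappa_2-\kappa_1$ and $d_k=\kappa_k-\kappa_1$. Both are
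positive by Eq.~(\ref{eq:kappa}). The lowest eigenvalue of $K$ is
$\lambda=\kappa_1+y$ with $0<y<\min(d,d_k)$, and its eigenvector is proportional
to $(\lambda-K_0)^{-1}|\nu_e\rangle$~\cite{Golub}. Define
\begin{equation}
\phi(y)=\frac{\omega_1}{y}-\frac{\omega_2}{d-y},\qquad
F(y)=\frac{\omega_1}{y^2}+\frac{\omega_2}{(d-y)^2}.
\end{equation}
The eigenvalue equation and the normalization of the eigenvector read
\begin{align}
\phi(y)&=\frac1G+\sum_k\frac{x_k}{d_k-y},\label{eq:sec}\\
\frac1{p_1}&=G^2\Big[F(y)+\sum_k\frac{x_k}{(d_k-y)^2}\Big].\label{eq:norm}
\end{align}
In the heavy limit both sums vanish. Call the root in that limit $y_\infty$, so
that $\phi(y_\infty)=1/G$ and $1/p_\infty=G^2F(y_\infty)$. The sum in
Eq.~(\ref{eq:sec}) is positive and $\phi$ is decreasing, so $y\le y_\infty$.

Next, $\omega_1/y_\infty\ge1/G$ gives $y_\infty\le G$. Also
$2G\le\Delta-B\le d$, by $A\le\Delta/2$ and Eq.~(\ref{eq:kappa}). For every
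$0<z\le y_\infty$ we therefore have both $z\le d-z$ and
$\omega_1/z>\omega_2/(d-z)$. It follows that
\begin{equation}
F'(z)=-\frac{2\omega_1}{z^3}+\frac{2\omega_2}{(d-z)^3}<0 .
\end{equation}
Hence $F(y)\ge F(y_\infty)$, and Eq.~(\ref{eq:norm}) gives $p_1\le p_\infty$.
Finally, the heavy limit is the two-flavor problem with matter term
$\Omega G+\Omega B/(1-x)\ge\Omega A$. The bracket in Eq.~(\ref{eq:p1}) decreases
as the matter term grows, so $p_\infty\le\bar p$.

{\em Second inequality.} If all new states are heavier than $\nu_2$, then at any
energy
\begin{equation}
\sum_{k\ge4}p_k\ge x .
\label{eq:q}
\end{equation}
To prove it, fix $K_0$ and let $S(G)$ be the sum of the two lowest eigenvalues
of Eq.~(\ref{eq:K}). By Ky Fan's principle~\cite{Fan}, $S$ is the minimum of the
trace of $K$ over two-dimensional subspaces. It is thus a minimum of functions
linear in $G$, and is concave. First-order perturbation theory gives
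$S'(G)=p_1+p_2$. Since $\kappa_k>\kappa_2$, we have
$S'(0)=\omega_1+\omega_2=\Omega$. Concavity gives $p_1+p_2\le\Omega$, which is
Eq.~(\ref{eq:q}).

We now eliminate $p_2$ from the rate:
\begin{align}
R={}&(R_1-R_2)p_1+(1-w_3)R_2+w_3R_3\nonumber\\
&-\sum_k(R_2-x_k)p_k .
\end{align}
By (IV), $R_1>R_2\ge x_k$. Dropping the last sum and using Eq.~(\ref{eq:p1}), we
find, for all spectra above $\nu_1$,
\begin{equation}
R\le C_1\equiv(R_1-R_2)\bar p+(1-w_3)R_2+w_3R_3 .
\label{eq:C1}
\end{equation}
For spectra above $\nu_2$, Eq.~(\ref{eq:q}) and $x_k\le x$ show that the dropped
sum is at least $x(R_2-x)$. Hence
\begin{equation}
R\le C_2\equiv C_1-x(R_2-x).
\label{eq:C2}
\end{equation}
The same steps hold with $p_\infty$ in place of $\bar p$, and $C_2$ is then
exactly the $3+1$ rate for a heavy state. At fixed $w_1$, $w_3$ and $x$, no
spectrum above $\nu_2$ gives a higher low-energy rate than a single heavy state.

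In the region of interest both ceilings increase with $w_1$, so we need an upper
bound on $w_1$. The JUNO value of $\theta_{12}$ cannot be used directly, because
light states bias it. We use only the depth of the oscillation minimum. The
reactor survival probability is $|f|^2$, with
\begin{equation}
f=\sum_j|U_{ej}|^2e^{-i\Delta m^2_{j1}L/2E}.
\end{equation}
Average over an interval of $L/E$ that spans one period of the $\nu_3$ term.
That term drops out of $\langle f\rangle$, and for any new masses
\begin{equation}
\langle|f|^2\rangle^{1/2}\ge|\langle f\rangle|\ge w_1-w_2-x=2w_1-1+w_3 .
\end{equation}
Disappearance before the near detectors can only raise the far-to-near ratio, so
that ratio obeys the same inequality. No computed reactor flux enters.

At its minimum, the JUNO fit has an averaged survival probability of
$0.149\pm0.010$. We assume that any viable spectrum must reproduce this depth.
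This is an empirical input, taken from a three-flavor fit. Since only the bins
near the minimum carry the information, we double its error. This gives
\begin{equation}
w_1\le0.682\pm0.013 .
\label{eq:w1}
\end{equation}
Equality corresponds to the solution with $m_4\simeq m_2$ found in~\cite{HMNP}.

Concerning the solar data, Table~\ref{tab} lists the low-energy rates divided by
their three-flavor expectations. We use the B16-GS98 fluxes~\cite{B16} and the
reference point $\sin^2\theta_{12}=0.306$,
$\Delta=7.5\times10^{-5}\,{\rm eV}^2$. Where errors are asymmetric, we take the
side that weakens the bound.

For $pp$, $^7$Be and $pep$ neutrinos we take $r=0.28$, $0.22$, $0.20$. The mean
potentials of~\cite{HLS} give $A=3.0$, $10.6$, $14.8$ in units of
$10^{-6}\,{\rm eV}^2$, and CNO neutrinos are assigned the $^7$Be value. Using
mean values is conservative, because $\bar p$ is concave in $A$ for $v>0$. The
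reference survival probabilities are $0.544$, $0.527$ and $0.517$.

The Borexino Phase-II rates~\cite{BX2}, in counts per day and 100~t, are
$134\pm10^{+6}_{-10}$ ($pp$), $48.3\pm1.1^{+0.4}_{-0.7}$ ($^7$Be) and
$2.43\pm0.36^{+0.15}_{-0.22}$ ($pep$). The expectations are $131.1$, $47.9$ and
$2.74$. We average the $pep$ rate with the Phase-I value
$3.1\pm0.6\pm0.3$~\cite{BX1}.

The combined gallium rate is $66.1\pm3.1$~SNU~\cite{SAGE}. We subtract
$4.1\pm1.3$~SNU for $^8$B, using the $\nu_e$ flux measured by SNO~\cite{SNO} and
the cross section of~\cite{Bahcall}. No $^8$B oscillation probability is
therefore needed. Without oscillations, the $pp$, $^7$Be, CNO and $pep$ terms
are $70.1$, $35.3$, $4.1$ and $2.9$~SNU. With reference oscillations they total
$60.4$~SNU. Their cross-section errors~\cite{Bahcall}, added linearly, amount to
$2.6$~SNU.

XENONnT finds a $pp$ flux of
$(10.2\pm2.0)\times10^{10}\,{\rm cm^{-2}s^{-1}}$~\cite{XENON}, against an
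expected $5.98\times10^{10}$. PandaX-4T finds a ratio to expectation of
$1.42\pm0.63$~\cite{PandaX}. The average ratio is $1.643\pm0.295$.

\begin{table}[t]
\caption{Measured rates and ceilings, relative to the three-flavor reference.
The ceilings use $w_1=0.682$ and $\Delta=8\times10^{-5}\,{\rm eV}^2$, the value
that maximizes them. In the $C_2$ column, $\bar p=0.670$, $0.636$, $0.615$ for
$pp$, $^7$Be, $pep$. Only the error on the mean includes the solar model.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & Measured & Weight & $C_{1,2}$ & $C_2$ & $C_1$\\
 & & & $x=0$ & $0.06$ & $0.12$\\ \hline
Gallium  & $1.026(70)$  & 0.293 & 1.006 & 0.955 & 0.945\\
$^7$Be   & $1.008(27)$  & 0.391 & 1.005 & 0.941 & 0.942\\
$pp$     & $1.022(108)$ & 0.174 & 1.003 & 0.936 & 0.937\\
$pep$    & $0.956(130)$ & 0.119 & 1.006 & 0.943 & 0.945\\
Xenon    & $1.643(295)$ & 0.023 & 1.003 & 0.936 & 0.937\\ \hline
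Mean     & $1.024(45)$  &       & 1.005 & 0.944 & 0.942
\end{tabular}
\end{ruledtabular}
\end{table}

We treat the five measurement errors as independent and Gaussian. The 6\% error
on the $^7$Be flux is common to the $^7$Be rate and to 31\% of the gallium rate.
The other flux errors are negligible. The weights in Table~\ref{tab} minimize
the variance of the mean $Y$, whose error is $0.034$ from the measurements and
$0.029$ from the $^7$Be flux. All weights are positive, so the expectation of
$Y$ cannot exceed the mean ceiling $\bar Y(x)$. Since
$\partial\bar Y/\partial w_1\simeq1.2$, Eq.~(\ref{eq:w1}) adds $0.015$ in
quadrature, for a total error $\sigma=0.047$.

The variable $[\bar Y(0)-Y]/\sigma$ is then a unit Gaussian with mean at least
$[\bar Y(0)-\bar Y(x)]/\sigma\ge0$. Its observed value is $-0.40$. The
corresponding Feldman--Cousins 90\% upper limit on the mean is
$1.27$~\cite{FC}, which requires $\bar Y(x)>0.945$. The last two columns of
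Table~\ref{tab} violate this condition. The ceiling $C_2$ keeps falling between
$x=0.06$ and $0.12$, and $C_1$ keeps falling beyond. We thus reach our main
result: for any number of new states, under (I)--(IV),
\begin{align}
\sum_k|U_{ek}|^2&<0.06\qquad(\text{all }m_k>m_2),\label{eq:main}\\
\sum_k|U_{ek}|^2&<0.12\qquad(\text{all }m_k>m_1),\label{eq:main2}
\end{align}
at the 90\% C.L. The first bound would become about $0.08$ without the xenon
data. It would grow by about $0.003$ if $\Delta$ were allowed up to
$9\times10^{-5}\,{\rm eV}^2$. A low-metallicity model predicts less $^7$Be and
would tighten both bounds.

When all new states are heavy, the $^8$B spectrum keeps its standard shape and
the full solar likelihood of~\cite{Goldhagen} applies. For the GS98 model, that
work finds $\Delta\chi^2=2.71$ at $x=0.0212$ and $\Delta\chi^2=6.63$ at
$x=0.0428$, with the minimum at $x=0$. The parabola through these points is
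\begin{equation}
\Delta\chi^2_\odot=101\,x+1270\,x^2 .
\end{equation}
It describes a Gaussian of width $0.028$ centered $1.41$ standard deviations
below zero. The Feldman--Cousins limit~\cite{FC} for this Gaussian is $0.60$
widths, or $0.017$. This reproduces the Monte Carlo value $0.0168$
of~\cite{Goldhagen} and checks the approximation.

The xenon data are independent of that likelihood. For a heavy state their rate
is $(1-x)^2P+x^2+r(1-x)(1-P)$, with $P=0.544$ and $r=0.28$. Relative to $x=0$
this is $1-1.81x+2.3x^2$. The measured ratio $1.643\pm0.295$ then contributes
\begin{equation}
\Delta\chi^2_{\rm Xe}=27\,x+4\,x^2 .
\end{equation}
The sum has the same width and is centered $1.79$ standard deviations below
zero. The limit is now $0.46$ widths:
\begin{equation}
\sin^2\theta_{14}<0.013\qquad(90\%\ {\rm C.L.}).
\label{eq:heavy}
\end{equation}
It also bounds $x$ for several heavy states, since replacing $x^2$ by
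$\sum_kx_k^2$ changes the probabilities by less than $2\times10^{-4}$ at the
limit. With the criterion $\Delta\chi^2=2.71$, the limit of~\cite{Goldhagen}
moves from $0.0212$ to $0.018$ for GS98, and from $0.0145$ to $0.013$ for the
low-metallicity model.

The gain in Eq.~(\ref{eq:heavy}) comes from the high central value of the xenon
rate; the sensitivity is essentially unchanged. The likelihood
of~\cite{Goldhagen} also predates the final Borexino Phase-II rates, which are
somewhat lower, so a complete refit could give a weaker number. The low-energy
rates of Table~\ref{tab} alone, with the JUNO value of $\theta_{12}$, give
$x<0.03$ for heavy states.

We observe that Eq.~(\ref{eq:heavy}) limits any short-baseline $\nu_e$ deficit
to $4x\simeq5\%$, well below the 20\% seen in the gallium source
experiments~\cite{BEST}. Adding light states above $\nu_2$ does not restore an
averaged deficit of that size, since Eq.~(\ref{eq:main}) keeps it below
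$2x=12\%$.

Finally, we compare with the other limits on light states. For a single state,
Eqs.~(\ref{eq:main}) and (\ref{eq:main2}) do not improve on dedicated searches
at the masses where these are sensitive. JUNO, for example, excludes
$\sin^2\theta_{14}\gtrsim0.01$--$0.03$ for
$|\Delta m^2_{41}|=(0.2$--$1.7)\times10^{-3}\,{\rm eV}^2$~\cite{HMNP}.
Reference~\cite{GMPT} finds mixing below about $0.03$ for one state of free
mass, using a $pp$ prior with vacuum probabilities. That prior assigns to the
observed rate the 0.4\% error of a flux fit in which the luminosity constraint
is already imposed. The rate itself is measured to about 10\%, so that figure is
not comparable with limits based on the measured rates. What
Eqs.~(\ref{eq:main}) and (\ref{eq:main2}) add is uniformity: they bound the
total mixing for any number of states, with matter resonances included, for
splittings from $10^{-6}\,{\rm eV}^2$ up to the eV scale and beyond.

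\end{document}
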